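\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\allowdisplaybreaks

\title{Optimal rate of convergence for weakly dependent\\ Hilbert space valued processes}
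\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Berry--Esseen bound on balls for stationary, non-causal Bernoulli shifts in a separable Hilbert space. Given $p\in(2,3]$ moments, the rate $n^{p/2-1}$ of the independent case is reached under polynomial decay of the physical dependence measure, and we identify the decay that is required. Two positive eigenvalues of the long-run covariance operator suffice, whereas one does not. As for independent summands, the constant involves no eigenvalue beyond the sixth.
\end{abstract}

\section{Introduction}

Let $\HH$ be a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let $\{X_k\}_{k\in\Z}$ be a centered stationary process in $\HH$. Under weak dependence, the sums $S_n(X)=\sum_{k=1}^nX_k$ typically satisfy $n^{-1/2}S_n(X)\xrightarrow{w}Z_\La$, where $Z_\La$ is centered Gaussian with covariance operator
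\begin{equation}\label{eq_Lambda}
\La(\cdot)=\sum_{k\in\Z}\E\bigl[\langle X_k,\cdot\rangle X_0\bigr].
\end{equation}
We study the accuracy of this approximation on balls with a given center, measured by
\[
\Delta_n(\mu)=\sup_{x\ge0}\bigl|P\bigl(\|n^{-1/2}S_n(X)+\mu\|\le x\bigr)-P\bigl(\|Z_\La+\mu\|\le x\bigr)\bigr|,\qquad\mu\in\HH .
\]
For IID summands with three moments, Zalesskii, Sazonov and Ulyanov \cite{ZSU} proved that $\Delta_n(\mu)\le C(1+\|\mu\|^3)n^{-1/2}$, where $C$ depends on the third moment and the six largest eigenvalues of $\La$. Their estimate cannot be improved in general; see also \cite{Senatov}, and \cite{NSSU} for a recent account. We ask for the analogue of this result for Bernoulli shifts
\begin{equation}\label{eq_shift}
X_k=g\bigl(\{\epsilon_{k+j}\}_{j\in\Z}\bigr),\qquad k\in\Z,
\end{equation}
where $g$ is measurable and the $\epsilon_j$ are IID in some measurable space.

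Linear processes were treated in \cite{Bosq,ElM,J18}. For non-linear processes, Tikhomirov \cite{Tik} obtained the rate $n^{1/2}(\log n)^{-2}$ under geometric $\varphi$-mixing and further regularity conditions. The closest earlier work is that of Jirak \cite{J18}. It gives the rate $n^{1/2}$ for one-dependent shifts, and $(n/\log n)^{1/2}$ for causal shifts with geometrically decaying dependence. Both results require $9/2$ moments and thirteen positive eigenvalues. We know of no later improvement in Hilbert space.

More is known for $\HH=\R$. Optimal rates under polynomial decay go back to \cite{J16}, and the dependence condition was weakened in \cite{J23}. Recently, Jirak \cite{J26} obtained the rate $n^{1/2}$ under three moments, provided that the monotone envelope of the dependence coefficients is summable with weight $j^{1/2}$. He also showed that the exponent $1/2$ is sharp. The envelope is removed in \cite[Theorem D.1]{JW}.

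This paper gives the optimal rate in Hilbert space for every $p\in(2,3]$, under a sharp dependence condition and with the least possible number of positive eigenvalues. In particular, the logarithm in \cite{J18} disappears, geometric decay is replaced by polynomial decay, $9/2$ moments are replaced by three, and thirteen eigenvalues by two. We also obtain the bound of \cite{J18} for linear processes with six eigenvalues in place of thirteen.

The proof has the same three parts as the real valued argument in \cite{J26}: a dyadic decomposition, a reduction to a fixed number of independent projected blocks, and a concentration inequality for intervals of random width in the spirit of Chen and Shao \cite{CS}. Independent blocks are also merged recursively in \cite{LW}, for strong approximations in $\R^d$. The smoothing step of \cite{J26} is a convolution inequality on the real line. We use instead a conditional form of G\"otze's symmetrization inequality \cite{Goetze}, together with a chaining argument over nested sets of innovations. Both work in infinite dimension.

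Section \ref{sec_nonlin} contains the results for general Bernoulli shifts, Section \ref{sec_lin} deals with linear processes, and Section \ref{sec_proofs} gives the proofs. We put $\|Y\|_q=(\E\|Y\|^q)^{1/q}$ and write $\|\cdot\|_\op$ for the operator norm. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide multiplicative constants. Throughout, $\beta=p/2-1$, and $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of $\La$.

\section{Main results: Non-Linear Processes}\label{sec_nonlin}

Let $X_0^{(j)}$ be obtained from $X_0$ by replacing $\epsilon_j$ with an independent copy. The physical dependence measure of Wu \cite{Wu} and its tails are
\[
\theta_p(j)=\|X_0-X_0^{(j)}\|_p,\qquad\Theta_p(x)=\sum_{|j|\ge x}\theta_p(j),\quad x\ge0 .
\]

\begin{ass}\label{ass_main}
The process has the form \eqref{eq_shift}, and for some $2<p\le3$
\begin{description}
\item[(i)] $\E[X_0]=0$ and $\|X_0\|_p<\infty$,
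\item[(ii)] $\Theta_p(0)<\infty$,
\item[(iii)] $\lambda_2>0$.
\end{description}
\end{ass}

By (i) and (ii), the series \eqref{eq_Lambda} converges in trace norm. Our bounds are expressed through
\begin{equation}\label{eq_delta}
\delta_n=\max_{1\le m\le n}\Bigl(\frac mn\Bigr)^{\beta}\Theta_p(m-1)\quad\text{if }p<3,\qquad
\delta_n=\frac1{\sqrt n}\sum_{m=1}^n\frac{\Theta_3(m-1)}{\sqrt m}\quad\text{if }p=3 .
\end{equation}
In both cases $\delta_n\to0$. For $p=3$ we have $\delta_n\asymp n^{-1/2}\sum_j((|j|+1)\wedge n)^{1/2}\theta_3(j)$.

\begin{thm}\label{thm_main}
Grant Assumption \ref{ass_main}, and let $d=\min\{6,\operatorname{rank}\La\}$. Then for all $n\ge1$ and $\mu\in\HH$
\[
\Delta_n(\mu)\le C\bigl(1+\|\mu\|^p\bigr)\delta_n ,
\]
where $C$ depends only on $p$, an upper bound for $\Theta_p(0)$ and a lower bound for $\lambda_d$.
\end{thm}

\begin{cor}\label{cor_rate}
Grant Assumption \ref{ass_main}, and suppose that
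\begin{equation}\label{eq_sharp}
\Theta_p(m)=O(m^{-\beta})\quad\text{if }p<3,\qquad\sum_{j\in\Z}|j|^{1/2}\theta_3(j)<\infty\quad\text{if }p=3 .
\end{equation}
Then $\Delta_n(\mu)\lesssim(1+\|\mu\|^p)\,n^{-p/2+1}$.
\end{cor}

Condition \eqref{eq_sharp} holds if $\sum_j|j|^{p/2-1}\theta_p(j)<\infty$. This is the condition under which \cite[Corollary 2.6]{J18} gives the same rate for linear processes. The processes of \cite[Theorem 3.2 and Corollary 3.4]{J18} satisfy \eqref{eq_sharp} with $p=3$, so they all attain the rate $n^{1/2}$.

The rate $n^{p/2-1}$ is optimal already for IID sequences. The next result shows that the hypotheses of Corollary \ref{cor_rate} are sharp as well.

\begin{thm}\label{thm_lower}
Let $2<p\le3$, and let $\{a_j\}_{j\ge0}$ be non-negative and summable with $a_0>0$.
\begin{description}
\item[(i)] There is a process in $\R^6$ with invertible $\La$ and $\theta_p(j)\lesssim a_{|j|}$ such that $\Delta_n(0)\gtrsim\sum_{j\ge n}a_j$.
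\item[(ii)] If $a_j$ is non-increasing and $\sum_jj^{1/2}a_j=\infty$, there are a process in $\R^6$ with invertible $\La$ and $\theta_3(j)\lesssim a_{|j|}$, and a center $\mu$, such that $\sqrt n\,(\Delta_n(\mu)+\Delta_n(-\mu))\to\infty$.
\item[(iii)] There are a process in $\R^2$ satisfying \eqref{eq_sharp} with $\lambda_1>\lambda_2=0$, and a center $\mu$, such that $\Delta_n(\mu)\gtrsim n^{-\beta/2}$.
\end{description}
\end{thm}

Thus \eqref{eq_sharp} is necessary and sufficient for a bound $\theta_p(j)\lesssim a_{|j|}$ to guarantee the optimal rate. For $p<3$ this holds among all sequences $a_j$, and for $p=3$ among the monotone ones. Part (i) is the variance effect known from \cite{J18,J23}. Part (ii) rests on a large third cumulant, a mechanism used for exponents below $1/2$ in \cite[Proposition 3.2]{J26}.

\begin{rem}
If $\lambda_6>0$, the constant in Theorem \ref{thm_main} involves the spectrum only through $\lambda_6$. For $p=3$ this cannot be improved: given only a lower bound for $\lambda_5$, the best uniform rate for IID sequences is $n^{5/12}$; see the discussion in \cite{NSSU}. We make no such claim for $p<3$, and we do not track how $C$ depends on $\lambda_d$.
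\end{rem}

In finite dimension the proof covers all convex sets. The case $d=1$, $p=3$ of the following result under \eqref{eq_sharp} is due to \cite{J26,JW}.

\begin{thm}\label{thm_convex}
Let $\HH=\R^d$, $d\ge1$. Grant Assumption \ref{ass_main} (i), (ii), and let $\La$ be invertible. Then, for every convex Borel set $\cS$,
\[
\bigl|P\bigl(n^{-1/2}S_n(X)\in\cS\bigr)-P(Z_\La\in\cS)\bigr|\le C\delta_n ,
\]
where $C$ depends only on $p$, $d$, $\Theta_p(0)$ and $\lambda_d$.
\end{thm}

\begin{ex}[Functions of linear processes]
Let $Y_k=\sum_{j\in\Z}\alpha_j(\epsilon_{k+j})$ with bounded operators $\alpha_j$ and $\|\epsilon_0\|_3<\infty$. Put $X_k=f(Y_k)-\E f(Y_k)$ for a Lipschitz map $f:\HH\to\HH$. Then $\theta_3(j)\lesssim\|\alpha_j\|_\op$. Hence the rate is $n^{1/2}$ as soon as $\sum_j|j|^{1/2}\|\alpha_j\|_\op<\infty$ and $\lambda_2>0$.
\end{ex}

\section{Main results: Linear Processes}\label{sec_lin}

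Now let $X_k=\sum_{j\in\Z}\alpha_j(\epsilon_{k+j})$, where $\epsilon_k\in\HH$ and the $\alpha_j$ are bounded linear operators. With $\mathbf A=\sum_j\alpha_j$ we have $\La=\mathbf A\Cov(\epsilon_0)\mathbf A^*$. Corollary \ref{cor_rate} already gives the optimal rate with two eigenvalues. With six, the dependence term can be refined to
\[
\mathfrak A_n=n^{-1}\sum_{j\in\Z}(|j|\wedge n)\|\alpha_j\|_\op .
\]

\begin{thm}\label{thm_linear}
Let $2<p\le3$, $\E[\epsilon_0]=0$, $\|\epsilon_0\|_p<\infty$, $\sum_j\|\alpha_j\|_\op<\infty$ and $\lambda_6>0$. Then
\[
\Delta_n(\mu)\le C\bigl(1+\|\mu\|^p\bigr)\bigl(n^{-p/2+1}+\mathfrak A_n\bigr),
\]
where $C$ depends only on $p$, $\|\epsilon_0\|_p$, $\sum_j\|\alpha_j\|_\op$ and $\lambda_6$.
\end{thm}

For each fixed $\mu$ this is the bound of \cite[Theorem 2.2]{J18}, which assumes $\lambda_{13}>0$. For $p<3$, the condition $\mathfrak A_n=O(n^{-\beta})$ is equivalent to $\sum_{|j|\ge m}\|\alpha_j\|_\op=O(m^{-\beta})$, so linear and non-linear processes need the same decay. For $p=3$ they do not. Linear processes with $\|\alpha_j\|_\op\asymp|j|^{-3/2}$ attain the rate $n^{1/2}$, while Theorem \ref{thm_lower} (ii) gives a non-linear process with this decay that fails to.

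\section{Proofs}\label{sec_proofs}

We begin with three classical facts. The first consists of the inequalities of Burkholder and Rosenthal in Hilbert space; see \cite{Pinelis}.

\begin{lem}\label{lem_moment}
Let $q\ge2$. Martingale differences $d_i\in\HH$ satisfy $\|\sum d_i\|_q^2\lesssim\sum\|d_i\|_q^2$. If the $d_i$ are independent and centered, then $\|\sum d_i\|_q^q\lesssim(\sum\|d_i\|_2^2)^{q/2}+\sum\|d_i\|_q^q$.
\end{lem}

For the next lemma see \cite{Esseen} and \cite[XVI.3]{Feller}.

\begin{lem}\label{lem_esseen}
(a) A finite measure $\nu$ on $\R^d$ gives each ball of radius $v$ mass at most $C_dv^d\int_{\|t\|\le1/v}|\hat\nu(t)|\,dt$.

(b) Let $F_1,F_2$ be distribution functions with $F_2'\le M$, and let $k_T$ be the Fej\'er kernel, $\hat k_T(t)=(1-|t|/T)_+$. Then $\sup|F_1-F_2|\le2\sup|(F_1-F_2)*k_T|+24M/(\pi T)$.
\end{lem}

\begin{lem}\label{lem_gauss}
Let $Z$ be centered Gaussian with sixth eigenvalue at least $\lambda>0$, let $Y$ be independent of $Z$, and put $Q=\|Z+Y\|^2$. Then, with constants depending only on $\lambda$, the density of $Q$ is bounded, $|\E e^{\ic tQ}|\lesssim(1+|t|)^{-3}$, and $|\E h^{(j)}(Q)|\lesssim\|h'\|_{L^1}$ for $j=1,2,3$ and smooth $h$ with bounded derivatives.
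\end{lem}

\begin{proof}
Split off from $Z$ an independent six-dimensional Gaussian vector with covariance $\lambda\,\mathrm{Id}$. A non-central $\chi^2_6$ law is a Poisson mixture of central $\chi^2_{6+2k}$ laws. Hence $Q$ is distributed as $\lambda\chi^2_6$ plus an independent variable. The density $u_+^2e^{-u/2}/16$ of $\chi_6^2$ is bounded and has a bounded Lipschitz derivative.
\end{proof}

\subsection{Proofs of Section \ref{sec_nonlin}}

We distinguish two cases, and assume (i) and (ii) of Assumption \ref{ass_main} in both.
\begin{description}
\item[Case I:] $\lambda_6>0$ and $d=6$.
\item[Case II:] $\La$ has finite rank $d\ge1$.
\end{description}
Constants may depend on $p$, $d$, $\Theta_p(0)$ and $\lambda_d$. We drop the index $p$ from $\theta_p$ and $\Theta_p$. Let $r$ be any number with $\delta_n\le r\le r_0$, where $r_0$ is a small constant; if $\delta_n>r_0$ the theorems are trivial. Since $\Theta(0)^2\ge\tr\La$, we have
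\begin{equation}\label{eq_r_lower}
r\gtrsim n^{-\beta}\ge n^{-1/2}.
\end{equation}
Put $\tau_x=(x/n)^{1/2}$ and $\vartheta_\ell=\Theta(\ell/4)$. Sums over $\ell$ and $m$ run over the powers of two up to $2n$. By \eqref{eq_delta},
\begin{equation}\label{eq_Theta}
\Theta(x)\lesssim1\wedge r\tau_x^{2-p},\qquad0<x\le n,
\end{equation}
and for $\omega\ge1$
\begin{equation}\label{eq_sums}
\sum_{\ell\le m}\tau_\ell\vartheta_\ell\lesssim\tau_m\bigl(1\wedge r\tau_m^{2-p}\bigr),\qquad\sum_\ell\vartheta_\ell\,\bigl(\omega^3\tau_\ell\wedge\omega^2\bigr)\lesssim\omega^pr .
\end{equation}
For $p<3$ these are geometric sums, and for $p=3$ we use $\sum_\ell\tau_\ell\vartheta_\ell\lesssim\delta_n$. Finally, set
\[
\gamma=\frac1{2(p-1)},\qquad\text{so that}\quad\frac14\le\gamma<\frac12,\quad\gamma p\ge\frac34 .
\]

\subsubsection{Block projections}

For $\cA\subset\Z$, let $\E_\cA$ integrate out $\{\epsilon_j\}_{j\in\cA}$, and put $\partial_\cA=\mathrm{Id}-\E_\cA$. These operators commute and are bounded on $L^p$. Write $W_\cB=n^{-1/2}\sum_{k\in\cB}X_k$ and $W=W_{[1,n]}$. If $\cA$ is finite, $\partial_\cA W_\cB$ is defined termwise for every $\cB\subset\Z$, because $\|\partial_{\{j\}}X_k\|_p\le\theta(j-k)$. Revealing the innovations in $\cA$ one at a time, Lemma \ref{lem_moment} gives $n\|\partial_\cA W_\cB\|_p^2\lesssim\sum_{j\in\cA}(\sum_{k\in\cB}\theta(j-k))^2$. Hence, if $\cA$ or $\cB$ is finite,
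\begin{equation}\label{eq_local}
\|\partial_\cA W_\cB\|_p\lesssim\tau_{|\cA|\wedge|\cB|}\,\Theta\bigl(\dist(\cA,\cB)\bigr).
\end{equation}
Let $\cA$ be a finite interval, $\dist(\cA,\cA')\ge\rho$ and $0<x\le\rho/2$. Splitting $\Z$ into $\{k:\dist(k,\cA)<x\}$ and its complement, we get from \eqref{eq_local}
\begin{equation}\label{eq_two_sets}
\|\partial_\cA\partial_{\cA'}W_\Z\|_p\lesssim\tau_{|\cA|}\Theta(x)+\tau_{|\cA|+x}\Theta(\rho/2).
\end{equation}
For a finite interval $B$ define
\[
Y_B=\E_{B^c}\partial_BW_\Z=n^{-1/2}\sum_{k\in\Z}\E\bigl[X_k\,\big|\,\epsilon_j,\ j\in B\bigr].
\]
These variables are centered, and independent for disjoint intervals. Moreover $\|Y_B\|_p\lesssim\tau_{|B|}$, and $\E_{B^c}Y_I=Y_B$ if $B\subset I$. A subinterval $J\subset I$ is \emph{central} if exactly $\lfloor(|I|-|J|)/2\rfloor$ points of $I$ lie to its left.

\begin{lem}\label{lem_blocks}
Let $B$ be an interval with $|B|\le n$.
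\begin{description}
\item[(a)] $\|\partial_BW_{B^c}\|_p+\|W_B-Y_B\|_p\lesssim r$.
\item[(b)] The operator $\tau_{|B|}^2\La-\Cov(Y_B)$ has trace $\lesssim r^2$. It is non-negative, also if $|B|>n$.
\item[(c)] If $J$ is central in $B$, then $\|\partial_J\partial_{B^c}W_\Z\|_p\lesssim r(|J|/|B|)^\gamma$.
\end{description}
\end{lem}

\begin{proof}
At most $2\ell$ points of $B$ have distance in $[\ell,2\ell)$ from $B^c$. Applying \eqref{eq_local} to each such shell and using \eqref{eq_sums}, we obtain $\|\partial_BW_{B^c}\|_p+\|\partial_{B^c}W_B\|_p\lesssim r$. Therefore
\begin{equation}\label{eq_boundary}
\|\partial_B\partial_{B^c}W_\Z\|_p\lesssim r .
\end{equation}
Since $W_B-Y_B=\partial_{B^c}W_B-\E_{B^c}\partial_BW_{B^c}$, (a) follows.

Let $\mathcal P_i=\E_{(i,\infty)}\partial_{\{i\}}$ be the martingale projections. Expanding $X_k=\sum_i\mathcal P_iX_k$ in \eqref{eq_Lambda} shows that $\La=\Cov(\sum_k\mathcal P_0X_k)$. Thus $M_B=\sum_{i\in B}\mathcal P_iW_\Z=\E_{(\max B,\infty)}\partial_BW_\Z$ has covariance $\tau_{|B|}^2\La$. As $Y_B=\E_{B^c}M_B$, the operator in (b) equals $\Cov(M_B-Y_B)$. Now $M_B-Y_B=\E_{(\max B,\infty)}\partial_B\partial_{B^c}W_\Z$, and \eqref{eq_boundary} gives (b).

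For (c) put $b=|J|$ and $g=|B|$. If $b\ge g/4$, use \eqref{eq_boundary}. Otherwise apply \eqref{eq_two_sets} with $\rho=g/3$ and $x=(g/6)(b/g)^{1/(p-1)}\ge b/6$. By \eqref{eq_Theta}, both terms are $\lesssim r\tau_g^{3-p}(b/g)^\gamma$.
\end{proof}

We will halve intervals repeatedly, into parts whose lengths differ by at most one. An interval has \emph{level} $m$ if its length lies in $(m/2,m]$. If we start from disjoint intervals of total length at most $n$, the intervals of level $m$ that arise are disjoint, so there are at most $2\tau_m^{-2}$ of them.

Let $B$ have level $m\ge2$ and halves $B_1,B_2$. Put
\[
R_B=Y_B-Y_{B_1}-Y_{B_2}=\partial_{B_1}\partial_{B_2}Y_B .
\]
This variable is uncorrelated with $Y_{B_1}$ and $Y_{B_2}$. Let $N_i(\ell)$ consist of the $\ell\wedge|B_i|$ points of $B_i$ nearest to the cut. Set $R(\ell)=\partial_{N_1(\ell)}\partial_{N_2(\ell)}Y_{N_1(\ell)\cup N_2(\ell)}$, $R(1/2)=0$ and $R_\ell=R(\ell)-R(\ell/2)$. Then $R_B=\sum_{\ell\le m/2}R_\ell$. The variable $R_\ell$ depends only on the innovations in $N_1(\ell)\cup N_2(\ell)$, and
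\begin{equation}\label{eq_degenerate}
\E_{N_1(\ell)}R_\ell=\E_{N_2(\ell)}R_\ell=0 .
\end{equation}
With $O_i=N_i(\ell)\setminus N_i(\ell/2)$ and $N_i(1/2)=\emptyset$, we have $R_\ell=\partial_{O_1}R(\ell)+\E_{O_1}\partial_{O_2}R(\ell)$. The set $O_i$ has distance at least $\ell/2$ from $N_{3-i}(\ell)$. Hence \eqref{eq_two_sets} and \eqref{eq_sums} yield
\begin{equation}\label{eq_R}
\|R_\ell\|_p\lesssim\tau_\ell\vartheta_\ell,\qquad\|R_B\|_p\lesssim\tau_m\bigl(1\wedge r\tau_m^{2-p}\bigr).
\end{equation}

\begin{lem}\label{lem_UI}
Let $U$ be a sum of variables $Y_B$ over disjoint intervals of total length at most $n$, plus an independent centered Gaussian variable with second moment $\lesssim1$. Then $U=U_1+U_2$ with $\|U_1\|_6\lesssim1$ and $\|U_2\|_p^p\lesssim r^{1/2}$.
\end{lem}

\begin{proof}
By \eqref{eq_r_lower} there is a power of two $b$ with $\tau_b^{p-2}\asymp r^{1/2}$. Halve until all intervals have length at most $b$. The remainders $R_B$ of one level are independent, so by Lemma \ref{lem_moment} and \eqref{eq_R} the sum of all remainders has $L^p$ norm $\lesssim\sum_{m>b}r\tau_m^{2-p}\lesssim r^{1/2}$. The final intervals satisfy $\sum_B\|Y_B\|_p^p\lesssim\tau_b^{p-2}\lesssim r^{1/2}$. Split each final $Y_B$ according to whether $\|Y_B\|\le1$, and center both parts. Let $U_1$ collect the bounded parts and the Gaussian variable, and apply Rosenthal's inequality to the bounded and the unbounded parts separately.
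\end{proof}

\subsubsection{Smooth test functions}

Put $\mathfrak l(y)=\log(e+\|y\|\wedge r^{-1})$. For $\omega\ge1$, let $\cF(\omega)$ be the class of $C^3$ functions $f:\HH\to\mathbb C$ with
\[
\|\nabla^kf(y)\|\le\omega^k(1+\|y\|)^k\quad(k=1,2),\qquad\|\nabla^3f(y)\|\le\omega^3(1+\|y\|)^3\,\mathfrak l(y).
\]

\begin{lem}\label{lem_lindeberg}
Let $I$ be an interval with $|I|\le n$, and let $Z_I$ be centered Gaussian with covariance $\tau_{|I|}^2\La$. Then $|\E f(Y_I)-\E f(Z_I)|\lesssim\omega^pr$ for all $f\in\cF(\omega)$.
\end{lem}

\begin{proof}
Starting from $B=I$, replace each $Y_B$ with $|B|\ge2$ by $Y_{B_1}+Y_{B_2}+\zeta_B$, where $\zeta_B$ is an independent centered Gaussian variable with covariance $\Cov(R_B)$. Then replace each remaining $Y_{\{i\}}$ by a Gaussian variable with the same covariance. The result has covariance $\Cov(Y_I)$. Finally add a Gaussian variable whose covariance is the operator in Lemma \ref{lem_blocks} (b).

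At each step, the sum $U$ of the untouched terms is independent of the terms involved, and is as in Lemma \ref{lem_UI}. We condition on $U$ and put $\tilde f=f(U+\cdot)$ and $\tilde\omega=C\omega(1+\|U\|)\mathfrak l(U)$. Then
\begin{equation}\label{eq_ftilde}
\|\nabla^k\tilde f(y)\|\le\tilde\omega^k(1+\|y\|)^k\quad(k=1,2),\qquad\|\nabla^3\tilde f(y)\|\le\tilde\omega^3\quad(\|y\|\le3).
\end{equation}
We have $\tilde\omega\lesssim\omega\bigl((1+\|U_1\|)^2+\|U_2\|\log(1/r)\bigr)$ and $x^3\tau\wedge x^2\le x^p\tau^{p-2}$. Hence, uniformly over all steps,
\begin{equation}\label{eq_omega}
\E\tilde\omega^p\lesssim\omega^p,\qquad\E\bigl[\tilde\omega^3\tau_\ell\wedge\tilde\omega^2\bigr]\lesssim\bigl(\omega^3\tau_\ell\wedge\omega^2\bigr)+\omega^p\tau_\ell^{p-2}r^{1/2}\log^3(1/r).
\end{equation}

\emph{Taylor remainders.} Let $\mathcal R(y,z)=\tilde f(y+z)-\tilde f(y)-\nabla\tilde f(y)[z]-\frac12\nabla^2\tilde f(0)[z,z]$ and $\varrho=\|y\|+\|z\|$. We claim that
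\begin{equation}\label{eq_taylor}
|\mathcal R(y,z)|\lesssim\tilde\omega^p(\varrho\|z\|)^{p/2}.
\end{equation}
If $\varrho\le1$, then $|\mathcal R|\lesssim\|z\|^2(\tilde\omega^3\varrho\wedge\tilde\omega^2)\le\tilde\omega^p\|z\|^2\varrho^{p-2}$. If $\varrho>1$, the first three terms of $\mathcal R$ together are $\lesssim x\wedge x^2\le x^{p/2}$ with $x=\tilde\omega\varrho\|z\|$, and the last is at most $\tilde\omega^2\|z\|^2$. Since $\|z\|\le\varrho$, \eqref{eq_taylor} follows in both cases.

Taking $y=0$, we see that the singletons cost $\lesssim\omega^pn^{-\beta}\lesssim\omega^pr$ in total, and that the last step costs $\lesssim\omega^pr^2$. For a halving step of level $m$, put $S=Y_{B_1}+Y_{B_2}$. Given $U$, its cost is
\[
\E\nabla\tilde f(S)[R_B]+\E\mathcal R(S,R_B)-\E\mathcal R(S,\zeta_B).
\]
By \eqref{eq_taylor}, \eqref{eq_R} and Cauchy--Schwarz, the last two terms contribute over all steps at most a multiple of
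\[
\omega^p\sum_m\tau_m^{p-2}\bigl(1\wedge r\tau_m^{2-p}\bigr)^{p/2}\lesssim\omega^pr ,
\]
where we used $p/2>1$.

\emph{The first order term.} Fix $\ell\le m/2$, and put $h_i=\partial_{N_i(\ell)}Y_{B_i}$ and $y=S-h_1-h_2$. Then $h_1,h_2$ are independent, $y$ is independent of $R_\ell$, $\|h_i\|_p\lesssim\tau_\ell$ and $\|y\|_p\lesssim\tau_m$. The variables $y$ and $y+h_i$ do not depend on the innovations in $N_{3-i}(\ell)$. So by \eqref{eq_degenerate}, $\E\nabla\tilde f(S)[R_\ell]=\E\,\Xi[R_\ell]$ with
\[
\Xi=\nabla\tilde f(y+h_1+h_2)-\nabla\tilde f(y+h_1)-\nabla\tilde f(y+h_2)+\nabla\tilde f(y).
\]
Let $\varrho$ now be the largest of $\|y\|,\|h_1\|,\|h_2\|$. By \eqref{eq_ftilde},
\[
\|\Xi\|\lesssim\begin{cases}\tilde\omega^3\|h_1\|\|h_2\|\wedge\tilde\omega^2\|h_1\|&\text{if }\varrho\le1,\\
\tilde\omega\|y\|^p&\text{if }\varrho=\|y\|>1,\\
\tilde\omega\varrho\wedge\tilde\omega^2\varrho^2\|h_{3-i}\|\le\tilde\omega^p\|h_i\|^{p-1}\|h_{3-i}\|^{p-2}&\text{if }\varrho=\|h_i\|>1.\end{cases}
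\]
H\"older's inequality and the two independence properties give
\[
\bigl|\E\nabla\tilde f(S)[R_\ell]\bigr|\lesssim\tau_\ell\vartheta_\ell\Bigl(\tau_\ell\bigl(\tilde\omega^3\tau_\ell\wedge\tilde\omega^2\bigr)+\tilde\omega\tau_m^p+\tilde\omega^p\tau_\ell^{2p-3}\Bigr).
\]
We average over $U$ by \eqref{eq_omega} and sum over all steps and all $\ell$. As $\sum_{m\ge\ell}\tau_m^{-2}\lesssim\tau_\ell^{-2}$, the total is bounded by a multiple of
\[
\sum_\ell\vartheta_\ell\bigl(\omega^3\tau_\ell\wedge\omega^2\bigr)+\omega^pr^{1/2}\log^3(1/r)\sum_\ell\vartheta_\ell\tau_\ell^{p-2}+\omega\sum_m\tau_m^{p-2}\sum_{\ell\le m}\tau_\ell\vartheta_\ell+\omega^p\sum_\ell\vartheta_\ell\tau_\ell^{2p-4}.
\]
By \eqref{eq_Theta}, $\sum_\ell\vartheta_\ell\tau_\ell^{p-2}\lesssim r\log(1/r)$. Together with \eqref{eq_Theta} and \eqref{eq_sums}, this shows that each of the four terms is $\lesssim\omega^pr$.
\end{proof}

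\subsubsection{Characteristic functions and chaining}

Partition $[1,n]$ into $K$ intervals $I_1,\dots,I_K$ whose lengths differ by at most one. In Case I we take $K=200$. In Case II, $K$ is a large constant depending on $p$ and $d$. Write $Y_i=Y_{I_i}$, let $Z_i=Z_{I_i}$ be independent of each other and of the innovations, and put
\[
G=\sum_{i=1}^KY_i .
\]
For $0<s\le1$, let $J_i(s)$ be central in $I_i$ with length $\lceil s|I_i|\rceil$. For $\cK\subset\{1,\dots,K\}$ put $J_\cK(s)=\bigcup_{i\in\cK}J_i(s)$. These sets increase with $s$.

\begin{lem}\label{lem_linear_cf}
Call $v\in\HH$ regular if $\langle\La v,v\rangle\ge\lambda_d\|v\|^2/2$. There is a constant $0<c_0\le1$ such that the following holds for all $i$.
\begin{description}
\item[(a)] If $v$ is regular and $\|v\|\le c_0/r$, then $\E\bigl|\E_{J_i(s)}e^{\ic\langle v,Y_i\rangle}\bigr|\lesssim(1+s\|v\|^2)^{-1/16}$.
\item[(b)] There is an orthogonal projection $\mathbf P$ of rank $d$, not depending on $i$, whose range consists of regular vectors and which satisfies
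\[
\bigl|\E e^{\ic\langle v,Y_i\rangle}\bigr|\le e^{-c\|\mathbf Pv\|^2}+Cr^{1/12}\qquad\text{for }\|v\|\le200\,r^{-11/24}.
\]
\end{description}
\end{lem}

\begin{proof}
Let $J\subset I_i$ contain disjoint intervals $B_1^+,\dots,B_M^+$ of length $g$, and let $B_j$ be central in $B_j^+$ with length $b\le g$. Put $\xi_j=\partial_{B_j}Y_{B_j^+}$ and $\cB=\bigcup_jB_j$. Telescoping gives
\[
Y_i=\E_\cB Y_i+\sum_{j=1}^M\xi_j+\sum_{j=1}^M\E_{B_1\cup\dots\cup B_{j-1}}\partial_{B_j}\partial_{(B_j^+)^c}Y_i .
\]
The terms of the last sum are orthogonal, and by Lemma \ref{lem_blocks} (c) each has $L^2$ norm $\lesssim r(b/g)^{1/4}$. The $\xi_j$ are independent. Let $\tilde\xi=\xi_1-\xi_1'$, where $\xi_1'$ arises from resampling the innovations in $B_1$. Jensen's inequality and stationarity yield
\begin{equation}\label{eq_cf}
\E\bigl|\E_Je^{\ic\langle v,Y_i\rangle}\bigr|\le\bigl(\E\cos\langle v,\tilde\xi\rangle\bigr)^{M/2}+C\|v\|\,r\sqrt M\,(b/g)^{1/4}.
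\end{equation}

(a) We may assume that $z=s\|v\|^2$ is large. Take $J=J_i(s)$, $M=\lfloor z^{1/4}\rfloor$, $g=\lfloor|J|/M\rfloor$ and $b=\lfloor c_1n/\|v\|^2\rfloor$. By \eqref{eq_r_lower}, $b\ge1$ if $c_0$ is small in terms of $c_1$. Then $b/g\lesssim z^{-3/4}$, so the last term in \eqref{eq_cf} is $\lesssim z^{-1/16}$. Since $\E_{B_1^c}\xi_1=Y_{B_1}$, Lemma \ref{lem_blocks} (b) gives
\[
\tfrac12\E\langle v,\tilde\xi\rangle^2\ge\E\langle v,Y_{B_1}\rangle^2\ge c_1\lambda_d/4-Cc_0^2,
\]
while $\E|\langle v,\tilde\xi\rangle|^p\lesssim c_1^{p/2}$. Choose $c_1$ small and then $c_0$ small. As $\cos u\le1-u^2/2+|u|^p$, we get $\E\cos\langle v,\tilde\xi\rangle\le1-c$, and (a) follows.

(b) For a large constant $\kappa$, take $J=I_i$, $b=g=\lfloor nr^{11/12}/(200\kappa)^2\rfloor$ and $M=\lfloor|I_i|/b\rfloor$. The last term in \eqref{eq_cf} is $\lesssim r^{1/12}$. Put $\zeta=\tilde\xi/\tau_b$ and $\mathbf C=\E[\langle\zeta,\cdot\rangle\zeta\,\ind_{\|\zeta\|\le\kappa}]$. By Lemma \ref{lem_blocks} (b), $\|\mathbf C-2\La\|_\op\lesssim\kappa^{2-p}+r^2\tau_b^{-2}$. So this norm is at most $\lambda_d/2$ if $\kappa$ is large and $r_0$ is small. Let $\mathbf P$ project onto the span of $d$ leading eigenvectors of $\mathbf C$. Its range consists of regular vectors, and $\langle\mathbf Cv,v\rangle\ge\lambda_d\|\mathbf Pv\|^2$ for all $v$. Since $\kappa\tau_b\|v\|\le1$ and $1-\cos u\ge u^2/3$ for $|u|\le1$, we have $\E\cos\langle v,\tilde\xi\rangle\le1-\tau_b^2\langle\mathbf Cv,v\rangle/3$. Finally $M\tau_b^2\gtrsim1$.
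\end{proof}

It remains to control the difference between $W$ and $G$. We say that a function $D$ of the innovations is a \emph{perturbation of order $\gamma'$} if
\begin{equation}\label{eq_pert}
\|D\|_p\lesssim r,\qquad\|\partial_{J_i(s)}D\|_p\lesssim rs^{\gamma'}\quad\text{for all $i$ and }r^{4/3}\le s\le1 .
\end{equation}
For $J=J_i(s)$ and $s$ in this range, \eqref{eq_local} and Lemma \ref{lem_blocks} (a) show that
\begin{equation}\label{eq_outside}
\|\partial_JW_{[1,n]^c}\|_p\lesssim r\sqrt s ,
\end{equation}
since $\dist(J,[1,n]^c)\gtrsim n$ when $s\le1/2$. Moreover $\partial_J(W-G)=\partial_J\partial_{I_i^c}W_\Z-\partial_JW_{[1,n]^c}$. Hence, by Lemma \ref{lem_blocks} (a) and (c), $W-G$ is a perturbation of order $\gamma$.

\begin{lem}\label{lem_chain}
Let $D$ be a perturbation of order $\gamma'\ge\gamma$, let $\xi\in[0,\infty]$ be a random variable, and fix $\cK$ and $M\ge1$. Suppose that
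\begin{equation}\label{eq_chain}
P\bigl(E\cap\{\xi\le u\}\bigr)\lesssim Mu\,s^{-\rho_1}P(E)^{\rho_2}+r^{5/4}
\end{equation}
for $r\le u\le1$, $r^{4/3}\le s\le1$ and all events $E$ determined by the innovations outside $J_\cK(s)$. If $p\rho_2>1$ and $\gamma'p\rho_2>\rho_1$, then $P(\xi\le\|D\|)\lesssim Mr$.
\end{lem}

\begin{proof}
Let $s$ run over $1,\frac12,\frac14,\dots,s_*$, where $r^{4/3}\le s_*<2r^{4/3}$. Write $D=\sum_sD_s+D_*$ with
\[
D_1=\E_{J_\cK(1)}D,\qquad D_s=\E_{J_\cK(s)}\partial_{J_\cK(2s)}D\quad(s<1),\qquad D_*=\partial_{J_\cK(s_*)}D .
\]
Then $\|D_s\|_p\lesssim rs^{\gamma'}$, and $D_s$ is determined by the innovations outside $J_\cK(s)$. Since $\gamma'p\ge3/4$, we have $P(\|D_*\|>r)\lesssim s_*^{\gamma'p}\lesssim r$. Also $P(\|D\|>1)\lesssim r$ and $P(\xi\le4r)\lesssim Mr$.

Outside these three events, $\xi\le\|D\|$ implies that $u/2<\xi\le u$ and $\sum_s\|D_s\|>u/4$ for some dyadic $u\in[4r,1]$. Fix $\nu>0$ with $(\gamma'-\nu)p\rho_2>\rho_1$. Then one of the events $E_{s,u}=\{\|D_s\|>c\,us^\nu\}$ occurs. By \eqref{eq_chain} and Markov's inequality,
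\[
\sum_{u,s}P\bigl(E_{s,u}\cap\{\xi\le u\}\bigr)\lesssim M\sum_uu\Bigl(\frac ru\Bigr)^{p\rho_2}\sum_ss^{(\gamma'-\nu)p\rho_2-\rho_1}+r^{5/4}\log^2(1/r)\lesssim Mr .\qedhere
\]
\end{proof}

\subsubsection{Case I: six positive eigenvalues}

Put $L=r^{-1/24}$. The next lemma is the conditional symmetrization inequality.

\begin{lem}\label{lem_quadratic}
Let $|\cK|\ge150$, $a\in\HH$ and $Q=\|a+\sum_{i\in\cK}Y_i\|^2$. Then, uniformly in $a$, $0<s\le1$ and $|t|\le c_0/r$,
\[
\bigl\|\E_{J_\cK(s)}e^{\ic tQ}\bigr\|_2\lesssim(1+\sqrt s|t|)^{-3}+r^{5/4}.
\]
\end{lem}

\begin{proof}
The left side is at most one, and it can only increase when $s$ decreases. So we may assume that $1\le\sqrt s|t|\le r^{-5/12}$. In particular $sn\gtrsim1$. Choose disjoint $\cK_1,\cK_2\subset\cK$ with $100$ and $50$ elements. For $i\in\cK_1$, let $\chi_i$ be the indicator of $\{\|\partial_{J_i(s)}Y_i\|\le L\sqrt s\}$. The $\chi_i$ are independent, and $P(\chi_i=0)\lesssim r^{1/12}$.

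Decompose $e^{\ic tQ}$ according to the values of the $\chi_i$. Patterns with at least $50$ zeros contribute $\lesssim r^{25/12}$ to the $L^2$ norm. For any other pattern, choose $50$ indices $\cK_0\subset\cK_1$ with $\chi_i=1$, and put $\Gamma=\prod_{i\in\cK_0}\chi_i$. The contribution of this pattern is at most $\|\E_{J_{\cK_0}(s)}[\Gamma e^{\ic tQ}]\|_2$.

Let a prime indicate that the innovations in $J_{\cK_0}(s)$ are resampled. Put $\tilde V=\sum_{i\in\cK_0}(Y_i-Y_i')$ and $U=\sum_{i\in\cK_2}Y_i$, and let $\varphi_U$ be the characteristic function of $U$. Then $Q-Q'$ equals $2\langle U,\tilde V\rangle$ plus terms that do not involve the innovations of $U$. If $\Gamma\Gamma'=1$, then $\|2t\tilde V\|\le200\,r^{-11/24}$. Integrating out $U$ and using Lemma \ref{lem_linear_cf} (b), we get
\[
\bigl\|\E_{J_{\cK_0}(s)}[\Gamma e^{\ic tQ}]\bigr\|_2^2=\E\bigl[\Gamma\Gamma'e^{\ic t(Q-Q')}\bigr]\le\E\bigl[\Gamma\Gamma'|\varphi_U(2t\tilde V)|\bigr]\lesssim\E e^{-c\|t\mathbf P\tilde V\|^2}+r^{25/6}.
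\]
For $v$ in the range of $\mathbf P$ with $\|v\|\le1$, Lemma \ref{lem_linear_cf} (a) gives
\[
\E e^{\ic\langle v,t\tilde V\rangle}=\prod_{i\in\cK_0}\E\bigl|\E_{J_i(s)}e^{\ic\langle tv,Y_i\rangle}\bigr|^2\lesssim(1+st^2\|v\|^2)^{-25/8}.
\]
By Lemma \ref{lem_esseen} (a) in dimension six, $t\mathbf P\tilde V$ lies in any given unit ball with probability $\lesssim(\sqrt s|t|)^{-6}$. Covering $\R^6$ by unit balls, we conclude that $\E e^{-c\|t\mathbf P\tilde V\|^2}\lesssim(\sqrt s|t|)^{-6}$.
\end{proof}

\begin{prop}\label{prop_G}
In Case I, $\sup_x|P(\|G+\mu\|\le x)-P(\|Z_\La+\mu\|\le x)|\lesssim(1+\|\mu\|^p)r$.
\end{prop}

\begin{proof}
\emph{Step 1: truncation.} Let $\hat Y_i$ have the law of $Y_i$ conditioned on $\|Y_i\|\le L$. We have $P(\|Y_i\|>L)\lesssim r^{1/12}$, and by Lemma \ref{lem_UI}, $\E\|\hat Y_i\|^6\lesssim1+L^6r^{1/2}\lesssim1$. Call $V$ \emph{admissible} if it is a sum of independent terms with distinct indices $i$, each distributed as $\hat Y_i$ or as $Z_i$. If $V$ is admissible with at least $165$ terms, then uniformly in $a\in\HH$
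\begin{equation}\label{eq_adm}
\bigl|\E e^{\ic t\|V+a\|^2}\bigr|\lesssim(1+|t|)^{-3}+r^{5/4},\qquad|t|\le c_0/r .
\end{equation}
If some term is Gaussian, this is Lemma \ref{lem_gauss}. Otherwise, write the law of each $\hat Y_i$ as a bounded multiple of the law of $Y_i$ minus a measure of mass $\lesssim r^{1/12}$, and expand the convolution. Terms with at least $16$ small factors have mass $\lesssim r^{4/3}$. To the others we apply Lemma \ref{lem_quadratic} with $s=1$.

We replace the $Y_i$ in $G$ by the $Z_i$ one at a time. When replacing $Y_i$, condition on which of the other remaining $Y_j$ have norm larger than $L$, and on their values. There are twelve or more of them with probability $\lesssim r$. Otherwise we add them to $\mu$, and obtain a vector $a$ with $\E\|a\|^p\lesssim1+\|\mu\|^p$. Hence it suffices to prove
\begin{equation}\label{eq_one_piece}
\sup_x\bigl|P(\|V+a+Y_i\|^2\le x)-P(\|V+a+Z_i\|^2\le x)\bigr|\lesssim A^pr,\qquad A=1+\|a\|,
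\end{equation}
for fixed $a$ and admissible $V$ with at least $188$ terms, independent of $Y_i$ and $Z_i$.

\emph{Step 2: smoothing.} Put $T=(A^pr)^{-1/3}$; we may assume that $T\ge1$. Apply Lemma \ref{lem_esseen} (b) with the kernel $k_{c_0/r}$, which is possible by Lemma \ref{lem_gauss}. Split this kernel by a smooth Fourier multiplier that equals one on $[-T,T]$ and vanishes outside $[-2T,2T]$. By \eqref{eq_adm}, the high frequencies contribute
\[
\lesssim\int_T^{c_0/r}\bigl(t^{-3}+r^{5/4}\bigr)\frac{dt}t\lesssim A^pr .
\]
The low frequencies contribute $|\E F(Y_i)-\E F(Z_i)|$, where $F(y)=\E h(\|V+a+y\|^2)$ and $h$ is a smoothed indicator function. It satisfies
\begin{equation}\label{eq_h}
\|h'\|_{L^1}\lesssim1,\qquad h^{(j)}(u)=\int_{-2T}^{2T}t^{j-1}\psi_j(t)e^{\ic tu}\,dt\quad\text{with }|\psi_j|\le1,\ j\ge1 .
\end{equation}
By Lemma \ref{lem_lindeberg}, \eqref{eq_one_piece} follows once we show that $F\in\cF(CA)$.

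\emph{Step 3: derivatives.} The $k$-th derivative of $w\mapsto h(\|w\|^2)$ is a sum of terms $h^{(j)}(\|w\|^2)$, $1\le j\le k$, each multiplied by a polynomial in $w$ of degree at most $k$. For $k\le3$, expand this polynomial at $w=V+a+y$ into monomials. Each monomial involves at most three terms of $V$, and we condition on these. Let $N$ be one plus the sum of the norms of the terms of $V$, so that $\E N^6\lesssim1$. We obtain
\begin{equation}\label{eq_deriv}
\|\nabla^kF(y)\|\lesssim\sum_{j\le k}\sum_{V'}\E\Bigl[(\|a\|+\|y\|+N)^k\,\bigl|g_{j,V'}(a+y+V-V')\bigr|\Bigr],
\end{equation}
where $V'$ runs over the sums obtained by deleting three terms from $V$, and
\[
g_{j,V'}(a')=\E h^{(j)}(\|V'+a'\|^2).
\]
Formula \eqref{eq_deriv} holds for every smooth $h$ with bounded derivatives. For $|t|\le2T$, the right side of \eqref{eq_adm} is $\lesssim(1+|t|)^{-3}$. So \eqref{eq_h} gives $|g_{j,V'}|\lesssim1$ for $j=1,2$, and $|g_{3,V'}|\lesssim\log(1/r)$.

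\emph{Step 4: removing the logarithm.} Let $Z'$ be $V'$ with each $\hat Y_l$ replaced by $Z_l$. We claim that, for $|t|\le2T$,
\begin{equation}\label{eq_second}
\bigl|\E e^{\ic t\|V'+a'\|^2}-\E e^{\ic t\|Z'+a'\|^2}\bigr|\lesssim\frac{1\wedge\bigl(r^{1/12}+r(1+|t|)^p(1+\|a'\|)^p\bigr)}{(1+|t|)^3}.
\end{equation}
The bound with numerator one is \eqref{eq_adm}. For the other bound, replace one term at a time, and let $V''$ be the admissible sum of the other terms. Passing from $\hat Y_l$ to $Y_l$ costs $\lesssim r^{1/12}(1+|t|)^{-3}$ by \eqref{eq_adm}. Next, \eqref{eq_deriv} with $h(u)=e^{\ic tu}$ and \eqref{eq_adm} show that
\[
y\mapsto(1+|t|)^3\,\E e^{\ic t\|V''+a'+y\|^2}\quad\text{belongs to}\quad\cF\bigl(C(1+|t|)(1+\|a'\|)\bigr).
\]
Hence Lemma \ref{lem_lindeberg} bounds the cost of passing from $Y_l$ to $Z_l$, and \eqref{eq_second} follows.

By Lemma \ref{lem_gauss}, $|\E h'''(\|Z'+a'\|^2)|\lesssim1$. Put $\varrho=(1+\|a'\|)/A$, and recall that $rA^p=T^{-3}\le T^{-p}$. Then \eqref{eq_h} and \eqref{eq_second} yield
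\[
|g_{3,V'}(a')|\lesssim1+\int_1^{2T}\Bigl(1\wedge\bigl(r^{1/12}+(\varrho t/T)^p\bigr)\Bigr)\frac{dt}t\lesssim\log\bigl(e+\varrho\wedge r^{-1}\bigr).
\]
For $a'=a+y+V-V'$ we have $\varrho\le\|y\|+N$, so the right side is $\lesssim N\,\mathfrak l(y)$. Inserting this into \eqref{eq_deriv} gives $F\in\cF(CA)$.
\end{proof}

\begin{prop}\label{prop_D}
In Case I, let $D$ be a perturbation of order $\gamma$. Then
\[
\sup_x\bigl|P(\|G+D+\mu\|\le x)-P(\|Z_\La+\mu\|\le x)\bigr|\lesssim(1+\|\mu\|^p)r .
\]
\end{prop}

\begin{proof}
Fix $x\ge0$, and put $A=1+\|\mu\|$, $Q=\|G+\mu\|^2$ and $\xi=|\sqrt Q-x|$. By Proposition \ref{prop_G}, it is enough to show that $P(\xi\le\|D\|)\lesssim Ar$.

Let $|\cK|\ge K-1$, and let $E$ be determined by the innovations outside $J_\cK(s)$. Lemma \ref{lem_quadratic} and Cauchy--Schwarz give, for $|t|\le c_0/r$,
\[
\bigl|\E[\ind_Ee^{\ic tQ}]\bigr|\lesssim\Bigl(P(E)\wedge P(E)^{1/2}(\sqrt s|t|)^{-3}\Bigr)+r^{5/4}.
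\]
For $r\le u\le1$, the event $\{\xi\le u\}$ implies $|Q-x^2|\le v$ with $v=2u(1+x)/c_0$. So Lemma \ref{lem_esseen} (a) yields
\begin{equation}\label{eq_shell_I}
P\bigl(E\cap\{\xi\le u\}\bigr)\lesssim(1+x)\,u\,s^{-1/2}P(E)^{5/6}+r^{5/4}.
\end{equation}
If $x\le4A$, Lemma \ref{lem_chain} with $\rho_1=1/2$ and $\rho_2=5/6$ completes the proof.

Let $x>4A$. If $\xi\le1$, then $\|G\|\ge x/2$, so one of the events $H_j=\{\|Y_j\|\ge x/(2K)\}$ occurs. As $P(\|D\|>1)\lesssim r$, it remains to bound $P(H_j\cap\{\xi\le\|D\|\})$. Lemma \ref{lem_lindeberg}, applied to a smooth cutoff of $\|y\|^2/x^2$, shows that
\[
P(H_j)\lesssim r+P\bigl(\|Z_j\|\ge x/(4K)\bigr)\lesssim r+x^{-12}.
\]
We may therefore assume that $P(H_j)\lesssim x^{-12}$. Let $\cK$ consist of all indices except $j$, and apply \eqref{eq_shell_I} to $E\cap H_j$. Note that
\[
(1+x)P(E\cap H_j)^{5/6}\le(1+x)P(H_j)^{1/12}P(E)^{3/4}\lesssim P(E)^{3/4}.
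\]
Hence the variable that equals $\xi$ on $H_j$ and $\infty$ elsewhere satisfies \eqref{eq_chain} with $M=1$, $\rho_1=1/2$ and $\rho_2=3/4$. Since $\gamma p\rho_2\ge9/16>1/2$, Lemma \ref{lem_chain} applies.
\end{proof}

\subsubsection{Case II: finite rank}

Let $\Pi$ be the orthogonal projection onto the range of $\La$, which we identify with $\R^d$. By Lemma \ref{lem_blocks} (b), all $Y_B$ take values in $\R^d$. Let $\eta\in\R^d$ be independent of everything else, with a Schwartz density whose Fourier transform vanishes for $\|v\|>c_0$. Put $\nu=(p-2)/20$.

\begin{lem}\label{lem_density}
Let $K$ be large enough, $|\cK|\ge K-1$ and $V=\sum_{i\in\cK}Y_i$. Let $E$ be determined by the innovations outside $J_\cK(s)$. Then the density $q$ of the measure $P(E\cap\{V+r\eta\in\cdot\})$ satisfies
\[
\|\nabla^jq\|_{L^1}\lesssim s^{-j/2-\nu}P(E)^{1-\nu},\qquad j=1,2,3 .
\]
\end{lem}

\begin{proof}
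By Lemma \ref{lem_linear_cf} (a) and independence, $|\hat q(v)|\lesssim(1+s\|v\|^2)^{-(K-1)/16}$ for all $v\in\R^d$. Take a Littlewood--Paley decomposition $q=\sum_Tq_T$ over $T=1,2,4,\dots$, where $\hat q_T$ is supported in $\|v\|\le2T$, and in $\|v\|\ge T/2$ if $T>1$. Then $\|\nabla^jq_T\|_{L^1}\lesssim T^j\|q_T\|_{L^1}$ and $\|q_T\|_{L^1}\lesssim P(E)$. So the terms with $T\le T_0=s^{-1/2}(sP(E))^{-\nu/3}$ contribute $\lesssim T_0^jP(E)$, which is of the required size.

Let $T>T_0$ and $z=\sqrt sT$. Since $\int\|w\|^2|q_T(w)|\,dw\lesssim1$, we have $\|q_T\|_{L^1}\lesssim R^d\|q_T\|_\infty+R^{-2}$ for every $R>0$. Therefore
\[
\|q_T\|_{L^1}\lesssim\|q_T\|_\infty^{2/(d+2)}\lesssim\bigl(T^dz^{-(K-1)/8}\bigr)^{2/(d+2)}.
\]
Both $T$ and $1/P(E)$ are at most $z^{3/\nu}$. For $K$ large in terms of $d$ and $\nu$, it follows that $\|q_T\|_{L^1}\lesssim T^{-4}P(E)$. These terms thus contribute $\lesssim P(E)$.
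\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
We work in Case II and compare $\Pi W$ with $Z_\La$. Let $\cS$ be convex with $\emptyset\ne\cS\ne\R^d$, and let
\[
\sigma(w)=\sup_{\|e\|=1}\Bigl(\langle w,e\rangle-\sup_{y\in\cS}\langle y,e\rangle\Bigr)
\]
be the signed distance to its boundary. This function is convex, and $\|\nabla\sigma\|=1$ almost everywhere. Truncated at $\pm2u$, it has variation at most $8u$ along every line. The supremum of $q$ on a line is at most the integral of $\|\nabla q\|$ over that line. Integrating along the coordinate directions therefore gives
\begin{equation}\label{eq_trace}
\int_{|\sigma|\le u}q\lesssim u\,\|\nabla q\|_{L^1}.
\end{equation}
Take $\cK=\{1,\dots,K\}$ and $E$ as in Lemma \ref{lem_density}. Since $P(\|\eta\|\le C)\ge1/2$, we get for $u\ge r$
\begin{equation}\label{eq_shell_II}
P\bigl(E\cap\{|\sigma(G)|\le u\}\bigr)\le2P\bigl(E\cap\{|\sigma(G+r\eta)|\le u+Cr\}\bigr)\lesssim u\,s^{-1/2-\nu}P(E)^{1-\nu}.
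\end{equation}
As $\gamma p(1-\nu)>1/2+\nu$, Lemma \ref{lem_chain} yields
\begin{equation}\label{eq_sigma_D}
P\bigl(|\sigma(G)|\le2\|W-G\|\bigr)\lesssim r .
\end{equation}
Hence $|P(\Pi W\in\cS)-P(G\in\cS)|\lesssim r$. By \eqref{eq_shell_II} and the independence of $\eta$, adding $r\eta$ to $G$ changes the probability of $\cS$ by $\lesssim r$. By \eqref{eq_trace}, the same is true for $Z_\La$.

Finally, replace the $Y_i$ in $G+r\eta$ by the $Z_i$ one at a time. If $V$ is the sum of the other $K-1$ terms, then $f(y)=P(V+r\eta+\Pi y\in\cS)$ has three bounded derivatives. At the first step this follows from Lemma \ref{lem_density}, and afterwards $V$ contains a Gaussian term. By Lemma \ref{lem_lindeberg}, each step costs $\lesssim r$. Altogether,
\begin{equation}\label{eq_convex}
|P(G\in\cS)-P(Z_\La\in\cS)|+|P(\Pi W\in\cS)-P(Z_\La\in\cS)|\lesssim r .
\end{equation}
Now take $r=\delta_n$.
\end{proof}

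\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $r=\delta_n$. If $\lambda_6>0$, apply Proposition \ref{prop_D} with $D=W-G$. So consider Case II with $2\le d\le5$. Put $W^\perp=W-\Pi W$, $\mu^\perp=\mu-\Pi\mu$ and $A=1+\|\mu\|$.

For a finite interval $J$, martingale convergence gives $\partial_JW_\Z=\lim_{B\uparrow\Z}\partial_JY_B\in\R^d$. Hence $\partial_JW^\perp=-(\mathrm{Id}-\Pi)\partial_JW_{[1,n]^c}$. Also $\|W^\perp\|\le\|W-G\|$. By \eqref{eq_outside}, $W^\perp$ is a perturbation of order $1/2$.

Fix $x\ge0$ and put
\[
y=x^2-\|\mu^\perp\|^2,\quad e=\|W^\perp+\mu^\perp\|^2-\|\mu^\perp\|^2,\quad\varrho=\|G+\Pi\mu\|,\quad\varrho'=\|\Pi W+\Pi\mu\| .
\]
Then $\{\|W+\mu\|\le x\}=\{\varrho'^2\le y-e\}$ and $\{\|G+\mu\|\le x\}=\{\varrho^2\le y\}$. In view of \eqref{eq_convex}, it suffices to bound the probability that exactly one of these two events occurs.

By \eqref{eq_sigma_D} for the ball of radius $\sqrt{y_+}$ around $-\Pi\mu$, we may assume that $|\varrho-\sqrt{y_+}|>2|\varrho-\varrho'|$. Then $\varrho'^2-y$ has the same sign as $\varrho^2-y$, and at least a quarter of its modulus. So the two events can differ only if $|\varrho^2-y|\le4|e|$. Outside the event $\{\|W^\perp\|>1\}$, of probability $\lesssim r$, we have $|e|\le2A\|W^\perp\|$. It thus remains to bound $P(\xi\le\|W^\perp\|)$ for $\xi=|\varrho^2-y|/(8A)$.

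The event $\{\xi\le u\}$ says that $G$ lies in a spherical shell. Every section of this shell parallel to the $(w_1,w_2)$-plane has area at most $16\pi Au$; this is where $d\ge2$ is used. Moreover,
\[
\int\sup_{w_1,w_2}q(w)\,dw_3\cdots dw_d\le\|\nabla^2q\|_{L^1}.
\]
So $q$ gives the shell mass $\lesssim Au\|\nabla^2q\|_{L^1}$. By \eqref{eq_trace}, enlarging the shell by $Cr$ adds $\lesssim r\|\nabla q\|_{L^1}$. Arguing as in \eqref{eq_shell_II}, we obtain for $u\ge r$
\[
P\bigl(E\cap\{\xi\le u\}\bigr)\lesssim Au\,s^{-1-\nu}P(E)^{1-\nu}.
\]
Since $p(1-\nu)/2>1+\nu$, Lemma \ref{lem_chain} with $\gamma'=1/2$ gives $P(\xi\le\|W^\perp\|)\lesssim Ar$.
\end{proof}

Corollary \ref{cor_rate} follows, because \eqref{eq_sharp} implies $\delta_n=O(n^{-\beta})$.

\subsubsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
All innovations below are standard Gaussian, and $W_1,W_2,\dots$ denote the coordinates of $W$.

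(i) Take $X_k=\sum_{j\ge0}a_j\epsilon_{k-j}$ in $\R^6$. Then $W$ and $Z_\La$ are Gaussian with covariances $\sigma_n^2\,\mathrm{Id}$ and $\sigma^2\,\mathrm{Id}$, and
\[
\Delta_n(0)\gtrsim\sigma^2-\sigma_n^2=\sum_{i,j}a_ia_j\Bigl(1\wedge\frac{|i-j|}n\Bigr)\ge2a_0\sum_{j\ge n}a_j .
\]

(ii) Put $c_m=(a_{m-1}-a_m)/\sqrt m$, where $m$ now runs over all positive integers. Let the first coordinate of $X_k$ be
\[
\epsilon_k+\sum_{m\ge1}c_m\bigl((\epsilon_k+\dots+\epsilon_{k-m+1})^2-m\bigr),
\]
and let the other five be independent Gaussian white noises. Then $\theta_3(j)\lesssim a_{|j|}$, and the first coordinate has long-run variance $\sigma^2\ge1$.

We have $W_1=\langle v,\epsilon\rangle+\langle\mathbf B\epsilon,\epsilon\rangle-\tr\mathbf B$, where $v=n^{-1/2}\ind_{[1,n]}$ and
\[
\mathbf B=n^{-1/2}\sum_{k=1}^n\sum_mc_m\,\ind_{(k-m,k]}\otimes\ind_{(k-m,k]}\ge0 .
\]
Bounding row sums gives $\|\mathbf B\|_\op\le n^{-1/2}\sum_mc_mm(m\wedge n)$. This tends to zero, since $\sum_mc_mm^{3/2}=\sum_ja_j<\infty$. Put $\kappa_n=\langle\mathbf Bv,v\rangle+\frac43\tr\mathbf B^3$. As $\tr\mathbf B^2\le\E W_1^2\lesssim1$, we have $\kappa_n\to0$. On the other hand, by summation by parts,
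\[
\sqrt n\,\kappa_n\ge\frac12\sum_{m\le n/2}c_mm^2\to\infty .
\]
Let $b_i$ be the eigenvalues of $\mathbf B$, and $v_i$ the corresponding coordinates of $v$. The characteristic function $\varphi_n$ of $W_1$ has argument
\[
\sum_i\Bigl(\tfrac12\arctan(2tb_i)-tb_i-\frac{t^3b_iv_i^2}{1+4t^2b_i^2}\Bigr).
\]
This is at most $\kappa_n|t|^3$ in modulus, and equals $-\kappa_nt^3(1+o(1))$ for fixed $t$. Also $|\varphi_n(t)|\to e^{-\sigma^2t^2/2}$ by Theorem \ref{thm_main}. For a standard normal variable $N$, dominated convergence yields
\[
\E e^{-(W_1+u)^2/2}-\E e^{-(W_1-u)^2/2}=-2\E\bigl[\operatorname{Im}\varphi_n(N)\sin(uN)\bigr]\sim2\kappa_n\E\bigl[N^3e^{-\sigma^2N^2/2}\sin(uN)\bigr],
\]
where $u>0$ is so small that the last expectation is positive. For $Z_\La$ the corresponding difference vanishes. Take $\mu=(u,0,\dots,0)$. Since $|\E e^{-\|W\pm\mu\|^2/2}-\E e^{-\|Z_\La\pm\mu\|^2/2}|\le\Delta_n(\pm\mu)$, we get $\Delta_n(\mu)+\Delta_n(-\mu)\gtrsim\kappa_n$.

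(iii) For $j\ge0$ put $c_j=(j+1)^{-\beta}$ if $p<3$ and $c_j=\ind_{j=0}$ if $p=3$, and let $c_{-1}=0$. Take
\[
X_k=\Bigl(\epsilon_{k,1},\ \sum_{j\ge0}(c_j-c_{j-1})\epsilon_{k-j,2}\Bigr),\qquad\mu=(0,1).
\]
Then \eqref{eq_sharp} holds and $\La=\operatorname{diag}(1,0)$. The standard deviation $s_n$ of $W_2$ tends to zero, and $s_n^2\ge n^{-1}\sum_{j<n}c_j^2\gtrsim n^{-2\beta}$. We have $P(\|Z_\La+\mu\|\le1)=0$, whereas for large $n$
\[
P(\|W+\mu\|\le1)\ge P(-1\le W_2\le-s_n)\,P(W_1^2\le s_n)\gtrsim s_n^{1/2}\gtrsim n^{-\beta/2}.\qedhere
\]
\end{proof}

\subsection{Proofs of Section \ref{sec_lin}}

\begin{proof}[Proof of Theorem \ref{thm_linear}]
Put $r=C(n^{-\beta}+\mathfrak A_n)$, which we may assume to be small, and $A=1+\|\mu\|$. We have $W=n^{-1/2}\sum_{i\in\Z}\mathbf A_i\epsilon_i$ with $\mathbf A_i=\sum_{k=1}^n\alpha_{i-k}$. Let $\mathbf A_i^0=\ind_{[1,n]}(i)\mathbf A$. Counting how often each $\alpha_j$ occurs gives
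\begin{equation}\label{eq_A}
\sum_{i\in\Z}\|\mathbf A_i\|_\op\lesssim n,\qquad\sum_{i\in\Z}\|\mathbf A_i-\mathbf A_i^0\|_\op\le2n\,\mathfrak A_n .
\end{equation}
Let $I$ be central in $[1,n]$ with length $\lceil n/2\rceil$. For $i\in I$ we have $\|\mathbf A_i-\mathbf A\|_\op\lesssim\mathfrak A_n$. Write $W=G+D+U$ with
\[
G=n^{-1/2}\sum_{i\in I}\mathbf A\epsilon_i,\qquad D=n^{-1/2}\sum_{i\in I}(\mathbf A_i-\mathbf A)\epsilon_i,\qquad U=n^{-1/2}\sum_{i\notin I}\mathbf A_i\epsilon_i .
\]
Here $G$ is the normalized sum of $|I|$ IID variables, and by Lemma \ref{lem_moment}, $D$ satisfies \eqref{eq_pert} with $\gamma'=1/2$. The variable $U$ is independent of $(G,D)$, and $\|U\|_p\lesssim1$. Condition on $U$ and apply Proposition \ref{prop_D} to this IID sequence, with center $\mu+U$. This replaces $G+D$ by an independent Gaussian variable $Z'$ with covariance $(|I|/n)\La$, at cost $\lesssim A^pr$.

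Let $h$ be a smooth monotone approximation of $\ind_{(-\infty,x^2]}$ with compactly supported derivative, and put $F(y)=\E h(\|Z'+\mu+y\|^2)$. Write $Z'$ as a sum of four IID terms. Then \eqref{eq_deriv} and Lemma \ref{lem_gauss} give $\|\nabla^kF(y)\|\lesssim A^k(1+\|y\|)^k$ for $k=1,2,3$, uniformly in $h$. So $F(u+\cdot)$ satisfies \eqref{eq_ftilde} with $\tilde\omega=CA(1+\|u\|)$.

Let $\zeta_i$ be IID centered Gaussian with the covariance of $\epsilon_0$. For $i\notin I$, replace $\mathbf A_i\epsilon_i$ by $\mathbf A_i^0\zeta_i$, one index at a time. All intermediate sums have $L^p$ norm $\lesssim1$. By \eqref{eq_taylor} with $y=0$, the step at index $i$ costs at most a multiple of
\[
A^p\Bigl(n^{-p/2}\bigl(\|\mathbf A_i\|_\op+\|\mathbf A_i^0\|_\op\bigr)+n^{-1}\|\mathbf A_i-\mathbf A_i^0\|_\op\Bigr),
\]
where the last term accounts for the difference of the covariances. By \eqref{eq_A}, the total cost is $\lesssim A^pr$. The resulting Gaussian variable, added to $Z'$, has covariance $\La$. Letting $h$ tend to the indicator function completes the proof.
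\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bosq} D. Bosq. \emph{Linear Processes in Function Spaces}. Lecture Notes in Statistics 149, Springer, 2000.

\bibitem{CS} L. H. Y. Chen and Q.-M. Shao. Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13 (2007), 581--599.

\bibitem{ElM} M. El Machkouri. Berry--Esseen's central limit theorem for non-causal linear processes in Hilbert space. arXiv:1007.0921, 2010.

\bibitem{Esseen} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.

\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{Goetze} F. G\"otze. Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 333--355.

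\bibitem{J16} M. Jirak. Berry--Esseen theorems under weak dependence. \emph{Ann. Probab.} 44 (2016), 2024--2063.

\bibitem{J18} M. Jirak. Rate of convergence for Hilbert space valued processes. \emph{Bernoulli} 24 (2018), 202--230. arXiv:1707.09637.

\bibitem{J23} M. Jirak. A Berry--Esseen bound with (almost) sharp dependence conditions. \emph{Bernoulli} 29 (2023), 1219--1245.

\bibitem{J26} M. Jirak. Optimal nonuniform Berry--Esseen bound with sharp weak dependence. arXiv:2612.00524, 2026.

\bibitem{JW} M. Jirak and W. B. Wu. Uniform and nonuniform Berry--Esseen bounds for Studentized sums and U-statistics under weak dependence. arXiv:2612.09246, 2026.

\bibitem{LW} X. Li and W. B. Wu. Sharp dependence conditions for Koml\'os--Major--Tusn\'ady approximation of stationary processes. arXiv:2612.25775, 2026.

\bibitem{NSSU} A. Naumov, S. Samsonov, V. Spokoiny and V. Ulyanov. Effective-dimension bounds in the central limit theorem for Euclidean balls. arXiv:2610.12722, 2026.

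\bibitem{Pinelis} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{Senatov} V. V. Senatov. Four examples of lower estimates in the multidimensional central limit theorem. \emph{Theory Probab. Appl.} 30 (1985), 797--805.

\bibitem{Tik} A. N. Tikhomirov. On the accuracy of the normal approximation of the probability of sums of weakly dependent Hilbert-space-valued random variables hitting a ball. I. \emph{Theory Probab. Appl.} 36 (1991), 738--751.

\bibitem{Wu} W. B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.

\bibitem{ZSU} B. A. Zalesskii, V. V. Sazonov and V. V. Ulyanov. A precise estimate of the rate of convergence in the central limit theorem in Hilbert space. \emph{Math. USSR-Sb.} 68 (1991), 453--482.

\end{thebibliography}

\end{document}
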